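\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Isp}{I_{\mathrm{spec}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
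\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fields of rationality at arbitrary level]{Fields of Rationality of Automorphic Representations of Unitary Groups: the Case of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a unitary group, a regular weight and an integer $A$. We prove that almost all cuspidal automorphic representations $\pi$ of large level satisfy $[\QQ(\pi):\QQ]>A$. The level may be any open compact subgroup, together with any irreducible representation of it, and the central character may vary. The exceptional proportion is $O((\log\log N)^{-\theta})$, where $N$ is the size of the level in the derived group and $\theta>0$ is explicit. The condition $N\to\infty$ is also necessary. This extends a theorem of Binder on principal congruence subgroups. The main local ingredient is a sharp bound for the multiplicity of an arbitrary representation of $\GL_n(\oo)$ in the Steinberg representation.
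\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$, let $V$ be a nondegenerate hermitian space over $E$ of dimension $n\geq2$, and let $G=U(V)$. We determine the sequences of levels along which almost all cuspidal representations of $G$ of a given weight have a large field of rationality.

\begin{defn}
The group $\Aut(\CC)$ acts on isomorphism classes of smooth complex representations by extension of scalars. The \emph{field of rationality} of such a representation is the fixed field of its stabilizer. For an automorphic representation $\pi$, we write $\QQ(\pi)$ for the field of rationality of the finite part $\pi^\infty$. It contains $\QQ(\pi_v)$ for each finite place $v$.
\end{defn}

Serre \cite{Ser97} showed that the eigenforms in $S_k(\Gamma_0(N))$ with coefficient field of degree at most $A$ have density zero as $N\to\infty$, provided that some fixed prime never divides $N$. He asked whether this proviso can be dropped. Binder \cite{Bin15} proved that it can, also for Hilbert modular forms. Quantitative results that use primes not dividing the level can be found in \cite{Roy00,BPR18,SZ22,SS24}.

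In higher rank, Shin and Templier \cite{ST14} treated principal congruence subgroups $\Gamma(\nn)$ of classical groups, assuming that the exponent in $\nn$ of some fixed prime is zero or tends to infinity. For unitary groups this assumption was removed in \cite{Bin16}.

\begin{thm}[Binder]\label{Binder}
Let $G$ be quasi-split. Fix $A$, a regular weight $\xi$ and a compatible central character $\chi$. Count the $\xi$-cohomological cuspidal representations $\pi$ of central character $\chi$ with multiplicity $m_{\mathrm{cusp}}(\pi)\dim(\pi^\infty)^{\Gamma(\nn)}$, where $\nn$ is divisible by the conductor of $\chi$. Then the proportion with $[\QQ(\pi):\QQ]\leq A$ tends to $0$ as the norm of $\nn$ tends to infinity.
\end{thm}

This leaves out the subgroups $\Gamma_0(\nn)$ of Serre's question. The proof in \cite{Bin16} finds one prime at which the representations with small field of rationality have small Plancherel mass. At Iwahori level the opposite happens: the twists of the Steinberg representation carry a proportion $1-O(1/q)$ of the mass, where $q$ is the norm of the prime.

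We will allow every level. Let $Z$ be the center of $G$, let $Z^0$ be the maximal compact subgroup of $Z(\AAA^\infty)$, and let $G^1=SU(V)$. At each finite place, normalize the Haar measures on $G(F_v)$ and $G^1(F_v)$ so that the largest volume of a compact subgroup is $1$. Consider the following data:
\begin{itemize}
\item an irreducible algebraic representation $\xi$ of $G(F_\infty)$, whose highest weight is regular at each real place where $V$ is indefinite;
\item an automorphic character $\chi$ of $Z(\AAA)$ such that $\chi_\infty$ is the central character $\chi_\xi$ of $\xi$;
\item a \emph{level} $(K,\tau)$, that is, an open compact subgroup $K\supseteq Z^0$ of $G(\AAA^\infty)$ and an irreducible smooth representation $\tau$ of $K$ on which $Z^0$ acts by $\chi$.
\end{itemize}
Let $\Fam(\xi,\chi,K,\tau)$ be the multiset of $\xi$-cohomological cuspidal automorphic representations $\pi$ with central character $\chi$, counted with multiplicity
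\[
m_{\mathrm{cusp}}(\pi)\cdot\dim\Hom_K(\tau,\pi^\infty).
\]
Let $\Fam^{\leq A}(\xi,\chi,K,\tau)$ be the part on which $[\QQ(\pi):\QQ]\leq A$. Define the \emph{size} of the level by
\[
N(K,\tau)=\frac{\dim\tau}{\vol(K\cap G^1(\AAA^\infty))}.
\]
To count vectors fixed by an arbitrary open compact subgroup $\Gamma$, with $\chi$ trivial on $\Gamma\cap Z^0$, take $K=\Gamma Z^0$ and $\tau(\gamma z)=\chi(z)$. Here is the main result.

\begin{thm}\label{Main}
Fix $V$, $\xi$ and an integer $A\geq1$. Let $m$ be the least common multiple of the integers $k$ with $[\QQ(\mu_k):\QQ]\leq nA$, and let $\theta=1/[E(\mu_m):F]$. There is a constant $C$ such that, for every $\chi$ and every level $(K,\tau)$ of size $N\geq3$,
\[
|\Fam^{\leq A}(\xi,\chi,K,\tau)|\leq\frac{C}{(\log\log N)^{\theta}}\,|\Fam(\xi,\chi,K,\tau)|.
\]
Moreover, the family is nonempty when $N\geq C$.
\end{thm}

\begin{cor}\label{Iff}
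Fix $V$, $\xi$ and $\chi$, and let $(K_\lambda,\tau_\lambda)$ be any sequence of levels with nonempty families. Then
\[
\lim_{\lambda\to\infty}\frac{|\Fam^{\leq A}(\xi,\chi,K_\lambda,\tau_\lambda)|}{|\Fam(\xi,\chi,K_\lambda,\tau_\lambda)|}=0\quad\text{for every }A
\]
if and only if $N(K_\lambda,\tau_\lambda)\to\infty$.
\end{cor}

This contains Theorem \ref{Binder}. It applies equally to $\Gamma_0(\nn)$, $\Gamma_1(\nn)$ and parahoric levels, for all sequences of ideals $\nn$ of growing norm. The subgroups need not be products of local subgroups, and they need not lie in a fixed maximal compact subgroup. The size has to be measured in $G^1$, because twisting by characters $\eta\circ\det$ with $\eta^n=1$ produces arbitrarily large families of bounded degree.

We comment on the method. For an \emph{arbitrary} irreducible representation of $\GL_n(\oo_v)$, at a place $v$ that splits completely in $E(\mu_m)$, we save a factor of about $1-1/q_v$. We then multiply these savings over the places of norm up to a small power of $\log N$. The use of many primes at once appears in \cite{Bin15}, for primes exactly dividing the level of a Hilbert modular form, and the use of integrality of Hecke eigenvalues goes back to Serre. The global input is a form of Plancherel equidistribution that is uniform in the level. Its closest predecessors are the results of Shin and Templier \cite{ST16} for principal congruence subgroups, of Finis and Lapid \cite{FL15} for open subgroups of a fixed compact group, and of Kim, Shin and Templier \cite{KST16} for supercuspidal types. We do not use the endoscopic classification.

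Section 2 contains background on compact subgroups and cohomology, and Section 3 proves the equidistribution estimate. Section 4 deduces Theorem \ref{Main} and Corollary \ref{Iff} from a local statement, Proposition \ref{Local}, which is proved in Sections 5 and 6. Section 7 describes what the method leaves open.

\section{Preliminaries}

The letters $C\geq1$ and $\delta>0$ denote constants that may change from line to line. Like the implied constants, they depend only on $E$, $V$, $\xi$ and the choices fixed below. From Subsection \ref{Contingent} on they may also depend on $A$.

\subsection{Unitary groups and their maximal compact subgroups}\label{Compact}

For a finite place $v$ of $F$, let $\oo_v$ be the ring of integers, $\varpi$ a uniformizer, $p$ the residue characteristic, and $q=q_v=|\varpi|_v^{-1}$ the size of the residue field. Fix a Witt decomposition of $V$ and an $F$-basis of $V$ adapted to it. Let $\Lambda_v$ be the $\oo_v$-span of this basis. For an $F_v$-linear endomorphism $g$ of $V_v$, let $\|g\|$ be the largest absolute value of a matrix entry. Fix a nontrivial character $\psi$ of $\AAA/F$. The \emph{self-dual measure} on a unitary group is the Haar measure that corresponds to the self-dual measure on its Lie algebra for the pairing $\psi(\tr_F XY)$.

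Choose a finite set $\Sigma$ of finite places such that, for $v\notin\Sigma$, the prime $p$ exceeds $2n$ and is unramified in $E$, the conductor of $\psi_v$ is $\oo_v$, and $\Lambda_v$ is a self-dual $\oo_{E,v}$-lattice. For $v\notin\Sigma$ let $\K_v^0$ be the stabilizer of $\Lambda_v$. It has volume $1$, and it is $\GL_n(\oo_v)$ if $v$ splits in $E$. For $v\in\Sigma$ let $\K^0_v$ be a special maximal compact subgroup in good position.

We recall some facts from \cite{Jac62,Tit79,GHY01}. A hermitian lattice $\Lambda$ for an unramified (possibly split) quadratic extension is a \emph{vertex lattice} if $\varpi\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$. Its \emph{type} $t$ is the rank of $\Lambda^\vee/\Lambda$ over the residue ring. For $p$ odd, vertex lattices are classified up to isometry by their rank $r$ and type $t$. If $\psi_v$ has conductor $\oo_v$, the self-dual volume of the stabilizer is
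\begin{equation}\label{vertex}
\asymp q^{-t(r-t)},\quad\text{and it equals }\prod_{k=1}^rL_v(k,\eta^k)^{-1}\text{ if }t=0.
\end{equation}
Here $\eta$ is the character of the quadratic extension. Indeed, the Lie algebra of the stabilizer has index $q^{2t(r-t)}$ in its dual, and the reductive quotient is a form of $\GL_t\times\GL_{r-t}$.

Each $G(F_v)$ has finitely many conjugacy classes of maximal compact subgroups, and we fix representatives. For $v\notin\Sigma$ split, the only one is $\K_v^0$. For $v\notin\Sigma$ inert, we take stabilizers of vertex lattices between $\varpi\Lambda_v$ and $\Lambda_v$. These contain the principal congruence subgroup of level $\varpi$, and their elements satisfy $\|g\|\leq q$. Call $\K=\prod_v\K_v$ \emph{standard} if each $\K_v$ is one of the representatives and $\K_v=\K_v^0$ for almost all $v$. Every open compact subgroup of $G(\AAA^\infty)$ has a conjugate inside a standard one.

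Given a standard $\K$, call $v$ \emph{hyperspecial} if $v\notin\Sigma$ and $\K_v$ stabilizes a lattice of type $0$ or $n$. A lattice of type $n$ becomes self-dual when the form is rescaled, so its stabilizer is conjugate to $\K_v^0$ under a similitude of $V_v$. We have $\vol\K_v=1$ at hyperspecial places, and $q^{-C}\leq\vol\K_v\leq\min(1,C/q)$ at the others. A superscript $1$ denotes intersection with $G^1$. For $v\notin\Sigma$ the determinant maps $\K_v$ onto the maximal compact subgroup of $U(1)(F_v)$. Hence $\vol\K^1\asymp\vol\K$.

The proof of the next lemma follows Lubotzky and Martin \cite{LM04}.

\begin{lem}\label{Growth}
Let $\K$ be standard.
\begin{enumerate}[(a)]
\item If $v$ is hyperspecial, every nontrivial representation of $\K_v^1$ has dimension at least $(p-1)/2$.
\item For $X\geq1$, the sum of $(\dim\rho)^2$ over the irreducible representations $\rho$ of $\K^1$ with $\dim\rho\leq X$ is at most $(2X/\vol\K)^C$.
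\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $\K_v^1$ is topologically generated by the conjugates of the upper unipotent elements $u$ of a long root subgroup $\SL_2(\oo_v)$. So some such $u$ has a nontrivial $p$-power root of unity as an eigenvalue. Since $u$ is conjugate to $u^{a^2}$ for every integer $a$ prime to $p$, it has at least $(p-1)/2$ distinct eigenvalues.

(b) Let $\uu=p^e\{Y\in\Lie G^1(F_v):\|Y\|\leq1\}$, with $e$ a large constant. For every $v$, the group $\exp\uu$ is a uniform pro-$p$ subgroup of $\K_v^1$ of index at most $q^C$, and $[\uu,\uu]\supseteq p^C\uu$. An irreducible representation of $\exp\uu$ of dimension at most $p^k$ is induced from a character of a subgroup of index at most $p^k$. This subgroup contains all $p^k$-th powers, so it contains the normal subgroup $\exp(p^k\uu)$. The representation is therefore trivial on the commutator subgroup of $\exp(p^k\uu)$, and so on $\exp(p^{2k+C}\uu)$.

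Thus all representations of $\K_v^1$ of dimension at most $X$ factor through a single quotient of order at most $(qX)^C$. For a large constant $s$, it follows that $\sum_{\rho_v}(\dim\rho_v)^{-s}\leq q^C$ at every place. By (a), this sum is at most $1+q^{-2}$ at hyperspecial places. The product of the $q_v$ over the other places is at most $(2/\vol\K)^C$. Multiplying over $v$ gives (b).
\end{proof}

\subsection{Cohomological representations}

We call $\pi$ \emph{$\xi$-cohomological} if $H^*(\mathfrak g,K_\infty;\pi_\infty\otimes\xi^\vee)\neq0$. We use three standard facts.
\begin{enumerate}[(i)]
\item By our assumption on $\xi$, a unitary $\xi$-cohomological $\pi_\infty$ is in the discrete series, and its cohomology is one-dimensional and lies in the middle degree \cite{VZ84}.
\item For such $\pi_\infty$, the discrete and cuspidal multiplicities of $\pi$ agree \cite{Wal84}.
\item For any algebraic coefficient system, the interior cohomology $H^*_!$ of the locally symmetric spaces of $G$ contains the cuspidal cohomology. As a Hecke module it is a subquotient of the $(\mathfrak g,K_\infty)$-cohomology of the discrete spectrum \cite{Bor81}, \cite[\S3.5]{Clo90}.
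\end{enumerate}
In particular, if $\xi$ is defined over a number field $k$, then $\Aut(\CC/k)$ permutes the finite parts of the $\xi$-cohomological cuspidal representations.

\begin{lem}\label{Integral}
Let $v\notin\Sigma$, let $J\subseteq\K_v^0$ be an open subgroup, and let $a\in G(F_v)$. There is a positive integer $k\leq[JaJ:J](q\|a\|)^C$ with the following property. If $\pi$ is cuspidal and $\xi$-cohomological, and $\lambda$ is an eigenvalue of $t=\one_{JaJ}/\vol(JaJ)$ on $\pi_v^J$, then $k\lambda$ is an algebraic integer and all conjugates of $\lambda$ have absolute value at most $1$.
\end{lem}

\begin{proof}
Fix a representation $\mathcal V$ of $\mathrm{Res}_{F/\QQ}G$ over $\QQ$ whose complexification contains $\xi^\vee$, and a $\prod_w\K_w^0$-stable lattice in $\mathcal V\otimes\AAA_\QQ^\infty$. Let $Y$ be the locally symmetric space of level $J$ at $v$ and of sufficiently small level away from $v$. By (iii), $\lambda$ is an eigenvalue of $t$ on the rational vector space $H^*_!(Y,\mathcal V)$. Its conjugates are then eigenvalues as well. By (iii) again they are eigenvalues of $t$ on unitary representations, so they have absolute value at most $1$.

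Some power $p^e\leq(q\|a\|)^C$ makes $p^ea^{\pm1}$ preserve the fixed lattice. Then $p^e[JaJ:J]\,t$ preserves the image of the integral cohomology in $H^*(Y,\mathcal V)$. Take $k=p^e[JaJ:J]$.
\end{proof}

\section{Plancherel equidistribution for arbitrary types}

For $\phi\in C_c^\infty(G(\AAA^\infty))$ put
\[
\Isp(\phi)=\sum_{\pi\ \xi\text{-cohomological}}m_{\mathrm{cusp}}(\pi)\tr\pi^\infty(\phi).
\]
Let $\K$ be standard and let $\sigma=\bigotimes_v\sigma_v$ be an irreducible representation of $\K$. Put
\[
\varphi_v=\frac{\tr\sigma_v}{\dim\sigma_v},\qquad D_v=\frac{\dim\sigma_v}{\vol\K_v}\geq1,\qquad f_v=D_v\overline{\varphi_v},
\]
where the functions are extended by zero outside $\K_v$. Then $\tr\pi_v(f_v)=\dim\Hom_{\K_v}(\sigma_v,\pi_v)$. We write $D=D(\sigma)=\prod_vD_v$ and $D^S=\prod_{v\notin S}D_v$.

\begin{prop}\label{Equi}
There is a constant $c_\xi>0$ with the following property. Let $S$ be a finite set of finite places outside $\Sigma$. Let $\phi_S\in C_c^\infty(G(F_S))$ be supported where $\|g_v\|\leq\rho_v$ for all $v\in S$, with $\rho_v\geq1$, and put $R=2\prod_{v\in S}q_v\rho_v$. Then $\phi=\phi_S\otimes\bigotimes_{v\notin S}f_v$ satisfies
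\[
\Big|\Isp(\phi)-c_\xi\sum_{\zeta\in Z(F)}\chi_\xi(\zeta)^{-1}\phi(\zeta)\Big|\leq R^C\,\|\phi_S\|_\infty\,(D^S)^{1-\delta}.
\]
\end{prop}

\subsection{A bound for characters}

For $g\in G(F_v)$ let $d(g)=\|g-n^{-1}\tr_E(g)\|$. This vanishes exactly on the center. For finite groups of Lie type, bounds of the following kind are due to Gluck \cite{Glu93}. The use of pushforwards of $p$-adic measures to study representations is in the spirit of \cite{AA16,GH19}.

\begin{lem}\label{Char}
Put $\kappa=2$ if $\K_v=\K_v^0$, and $\kappa=q$ otherwise. For noncentral $g\in\K_v$,
\[
|\varphi_v(g)|\leq\kappa^C\,d(g)^{-C}(\dim\sigma_v)^{-\delta}.
\]
\end{lem}

\begin{proof}
Let $r=n^2$, and let $c(X)=(1+X)(1-X)^{-1}$ be the Cayley transform. Fix $F$-linear coordinates $x=(x_1,\dots,x_s)$ on the space of tuples $(X_0,\dots,X_{2r})$ with $X_0\in\Lie Z$ and $X_i\in\Lie G$ for $i>0$. Put $b(x)=\prod_i\det_F(1-X_i)$ and
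\[
\Psi_g(x)=c(X_0)\prod_{i=1}^r c(X_{2i-1})\,g\,c(X_{2i-1})^{-1}\,c(X_{2i})\,g^{-1}c(X_{2i})^{-1}.
\]
Let $\omega$ be a nonzero invariant top form on $G$ over $F$. We can write $\Psi_g^*\omega=b^{-e}\sum_IP_I(g,x)\,dx_I$, with finitely many fixed $P_I\in F[G][x]$.

Over an algebraically closed field, let $\mathcal C$ be a noncentral conjugacy class in $\GL_n$. The closures of $(\mathcal C\mathcal C^{-1})^i$ are irreducible and increasing. By the $r$-th step they stabilize at a nontrivial connected normal subgroup of $\SL_n$, which must be $\SL_n$. So $\Psi_g$ is dominant for noncentral $g$, and $\Psi_g^*\omega\neq0$. By the Nullstellensatz, a power of each entry of $g-n^{-1}\tr_E(g)$ lies in the ideal of $F[G]$ generated by the coefficients of the $P_I$. For $g\in\K_v$ there is therefore an $I$ such that $P=P_I(g,\cdot)$ has Gauss norm
\begin{equation}\label{gauss}
\|P\|\geq\kappa^{-C}d(g)^C.
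\end{equation}

For any nonzero polynomial $P$ over $F_v$ of degree at most $k$ in $s$ variables,
\begin{equation}\label{sublevel}
\vol\{x\in\oo_v^s:|P(x)|\leq\epsilon\|P\|\}\leq sk\,\epsilon^{1/(sk)}.
\end{equation}
For $s=1$ this follows from $|P(x)|=\|P\|\prod|x-\alpha|$, the product being over the integral roots $\alpha$. The general case follows by induction on $s$.

Choose a product set $\Omega=\Omega_0\times\Omega_1^{2r}\subseteq\oo_v^s$ of volume at least $\kappa^{-C}$ on which $|b|=1$ and all $c(X_i)\in\K_v$. If $\K_v=\K_v^0$ and $q$ is large, take $\{x\in\oo_v^s:|b(x)|=1\}$. Otherwise take $\varpi^{e'}\oo_v^s$ for a large constant $e'$. Let $T$ be the average of $\sigma_v(c(X)gc(X)^{-1})$ over $X\in\Omega_1$, and write $\ell=\dim\sigma_v$. Then $\varphi_v(g)=\ell^{-1}\tr T$, so H\"older's inequality gives
\[
|\varphi_v(g)|^{2r}\leq\ell^{-1}\tr(TT^*)^r\leq\frac1{\vol\Omega}\int_\Omega|\varphi_v(\Psi_g(x))|\,dx.
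\]

By Schur orthogonality, the set $B=\{h\in\K_v:|\varphi_v(h)|>\ell^{-1/2}\}$ has $|\omega|$-measure at most $C/\ell$. Fix the coordinates outside $I$. By B\'ezout's theorem, each fiber of $x_I\mapsto\Psi_g(x)$ has at most $C$ points with $P\neq0$. The change of variables formula then gives $\int_{\Omega\cap\Psi_g^{-1}B}|P|\,dx\leq C/\ell$. Together with \eqref{sublevel} for $\epsilon=\ell^{-1/2}$, this shows that
\[
\vol(\Omega\cap\Psi_g^{-1}B)\leq C\ell^{-\delta}+C\ell^{-1/2}\|P\|^{-1}.
\]
The lemma follows from \eqref{gauss}, since $|\varphi_v|\leq1$ and $d(g)\leq\kappa^C$.
\end{proof}

\subsection{The trace formula and orbital integrals}

We apply Arthur's formula to $\mathrm{Res}_{F/\QQ}G$. Up to conjugacy, its cuspidal Levi subgroups are the groups $M=(E^\times)^j\times U(W)$, where $W$ is the orthogonal complement of $j$ of our hyperbolic planes, and $j>0$ occurs only if $F=\QQ$. Let $P=MU_P$ be a parabolic subgroup. The local constant term is
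\[
\phi_P(\gamma)=\delta_P(\gamma)^{1/2}\int_{\K_v^0}\int_{U_P(F_v)}\phi(k^{-1}\gamma uk)\,du\,dk,
\]
with compatible Haar measures. For $v\notin\Sigma$, they give volume $1$ to the intersections of $\K_v^0$ with $U_P$ and with each factor of $M$.

\begin{thm}[{\cite[Theorem 6.1]{Art89}}]\label{Arthur}
We have
\[
\Isp(\phi)=\sum_M\sum_\gamma a(M,\gamma)\,\mathrm v(M_\gamma)\,\Phi_M(\gamma)\,O_\gamma^M(\phi_P).
\]
Here $\gamma$ runs over the semisimple conjugacy classes of $M(F)$ that are elliptic in $M(F_\infty)$, and $O^M_\gamma$ is the orbital integral over the finite ad\`eles. The numbers $a(M,\gamma)$ are bounded, and $a(G,\zeta)$ is a positive constant for $\zeta\in Z(F)$. The factor $\mathrm v(M_\gamma)$ is the volume of $M_\gamma(F)A_M(\RR)^0\backslash M_\gamma(\AAA)$ divided by that of the compact inner form of $A_M(\RR)^0\backslash M_\gamma(F_\infty)$, where $A_M$ is the $\QQ$-split center. Finally, $\Phi_M$ is the normalized stable discrete series character attached to $\xi^\vee$, and $\Phi_G=\tr\xi^\vee$.
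\end{thm}

Write $\gamma=(\alpha_1,\dots,\alpha_j,\gamma')$. On each of finitely many closed chambers, $\Phi_M$ is a fixed finite linear combination of finite-dimensional characters of $M(\RR)$; see \cite[\S4]{Art89} and \cite{GKM97}. Thus
\begin{equation}\label{Phi}
|\Phi_M(\gamma)|\leq C\prod_i(|\alpha_i|+|\alpha_i|^{-1})^C.
\end{equation}

We collect the $\gamma$ into \emph{stable classes} $\cc$, according to the $\alpha_i$ and the characteristic polynomial of $\gamma'$ over $E$. Fix $\cc$, and let $\cc(F_v)$ be the set of semisimple elements of $M(F_v)$ with these invariants. Let $Q\in F[X]$ be the minimal polynomial of $\gamma$ as an $F$-linear map of $V$, and let $\Delta\in F^\times$ be its discriminant. Call $v$ \emph{good} if $v\notin\Sigma\cup S$, $Q\in\oo_v[X]$ and $|\Delta|_v=1$, and \emph{bad} otherwise.

By ellipticity, $E[\gamma']$ is a product of CM fields $E_i$ on which the adjoint involution is complex conjugation. The centralizer of $\gamma'$ is a product of unitary groups in $r_i$ variables over the $E_i$. Let $\eta_i$ be the corresponding quadratic characters. On the centralizer in $U(W)(F_v)$ of any element of $\cc(F_v)$ we use the self-dual measure, multiplied at good places by $\prod_i\prod_{k\leq r_i}L_v(k,\eta_i^k)$. On $(E_v^\times)^j$ we keep the measure already chosen. The Tamagawa number of a unitary group is $2$ \cite{Wei82}, and the self-dual volume of the compact form depends only on the $r_i$ and $[E_i:E]$. Therefore
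\begin{equation}\label{volume}
\mathrm v(M_\gamma)\leq C\prod_i\prod_{k\leq r_i}L^{\mathrm{bad}}(k,\eta_i^k)\leq\Big(2\prod_{v\text{ bad}}q_v\Big)^C,
\end{equation}
where $L^{\mathrm{bad}}$ is the finite $L$-function without the factors at bad places. For the last inequality, $L(1,\eta_i)$ is bounded by a power of the discriminant of $E_i$, and $E_i/F$ has bounded degree and is unramified at good places.

Define a positive invariant measure $\mu_v$ on $G(F_v)$ by
\[
\mu_v(\phi)=\sum_{\gamma_v}O^M_{\gamma_v}(\phi_P),
\]
where $\gamma_v$ runs over the conjugacy classes in $\cc(F_v)$. This measure does not depend on $\K_v^0$, and it is invariant under conjugation by similitudes of $V_v$. Indeed, after multiplication by an element of $G(F_v)$, a similitude normalizes $P$ and $M$, and it preserves $\cc(F_v)$ and the self-dual measures. \emph{So in local estimates at a hyperspecial place we may and do assume that $\K_v=\K_v^0$.}

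\begin{lem}\label{Orbital}
\begin{enumerate}[(a)]
\item For all $v$ and $\rho\geq1$, we have $\mu_v\{\|g\|\leq\rho\}\leq B^C$, where $B=q\rho\max(1,|\Delta|_v^{-1})$.
\item If $v$ is good and hyperspecial, then $\mu_v(\K_v)\leq1$.
\item If $v$ is good and not hyperspecial, then $\mu_v(\K_v)\leq C/q$, unless $M=G$ and $\gamma$ is central.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that the measure is nonzero, so that the roots of $Q$ have absolute value at most $\rho$. Their differences then have absolute value at least $B^{-C}$. The constant term of the indicator function of $\{\|g\|\leq\rho\}$ is bounded by $B^C$ and is supported where $\|g\|\leq B^C$. So it suffices to bound the measure of the set $\mathcal Y$ of elements $g\in H=U(W)(F_v)$ in the given stable class with $\|g\|\leq B^C$.

For $g\in\mathcal Y$ and a root $\alpha$ of $Q$, the spectral projector $e_\alpha(g)=\prod_{\beta\neq\alpha}(g-\beta)/(\alpha-\beta)$ has norm at most $B^C$. For $g,g'\in\mathcal Y$ put $u=\sum_\alpha e_\alpha(g')e_\alpha(g)$. This is an $E_v$-linear endomorphism of $W_v$ with $ug=g'u$ and $\|u-1\|\leq B^C\|g-g'\|$. Taking adjoints shows that $u^*u$ commutes with $g$. Let $H_1=\{h\in H:\|h-1\|<1\}$. If $\|g-g'\|$ is at most a suitable power $B^{-C}$, then $u(u^*u)^{-1/2}$ is defined by the binomial series, lies in $H_1$, and conjugates $g$ to $g'$. So $\mathcal Y$ is covered by at most $B^C$ orbits of $H_1$.

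The orbit of $g$ has measure $\vol(H_1)/\vol(H_1\cap H_g)$. The orthogonal projection $\Lie H\to\Lie H_g$ is $X\mapsto\sum_\alpha e_\alpha(g)Xe_\alpha(g)$, which has norm at most $B^C$. The dual of the unit ball of $\Lie H_g$ is the projection of the dual of the unit ball of $\Lie H$, so it lies in the ball of radius $B^C$. Hence the unit ball of $\Lie H_g$ has self-dual volume at least $B^{-C}$. Applying the exponential map to a ball of radius $q^{-C}$ gives $\vol(H_1\cap H_g)\geq B^{-C}$, and (a) follows.

(b) and (c). Let $\K_v$ stabilize the vertex lattice $\Lambda$ of type $t$. Suppose first that $M=G$. Then
\[
\mu_v(\K_v)=\sum_g\frac{\vol\K_v}{\vol(\K_v\cap G_g)},
\]
where $g$ runs over the $\K_v$-conjugacy classes in $\K_v\cap\cc(F_v)$. Since $v$ is good, $\mathcal R=\oo_{E,v}[g]$ is an \'etale $\oo_v$-algebra with involution, which depends only on $\cc$. The form on $\Lambda$ is the trace of a unique $\mathcal R$-hermitian form, for which $\Lambda$ is a product of vertex lattices. The class of $g$ is determined by the isometry class of this $\mathcal R$-lattice, and hence by the types of its factors. So the number of classes is bounded. If $t=0$ there is at most one class, and it contributes $1$ by \eqref{vertex}.

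Now let $v$ be inert. Let $n_i$ be the multiplicities of the distinct eigenvalues of the $E_v$-linear map $g$, and let $t_i$ be the multiplicities of their reductions on $\Lambda^\vee/\Lambda$. By \eqref{vertex}, the class of $g$ contributes
\[
\ll q^{-t(n-t)+\sum_it_i(n_i-t_i)}=q^{-\sum_{i\neq i'}t_i(n_{i'}-t_{i'})}.
\]
This is always $O(1)$. Suppose that $0<t<n$ and that the last exponent is zero. Choose $i$ with $t_i>0$. Then $t_{i'}=n_{i'}$ for all $i'\neq i$, so $t_i<n_i$, and so $t_{i'}=0$ for all $i'\neq i$. Thus there is only one eigenvalue, and $\gamma$ is central. This proves (b) and (c) for $M=G$.

Let $M\neq G$. The constant term of $\one_{\K_v^0}$ is $\one_{\K_v^0\cap M}$, so (b) follows from the same argument for $U(W)$. In general, the constant term of $\one_{\K_v}$ has the same orbital integrals as
\[
\sum_{x\in P(F_v)\backslash G(F_v)/\K_v}\frac{\vol\K_v}{\vol\K_x}\one_{\K_x},
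\]
where $\K_x$ is the image of $P\cap x\K_vx^{-1}$ in $M$. By the Iwasawa decomposition there are boundedly many $x$, and we can choose them so that $x\Lambda$ lies in an apartment of $M$. Then $x\Lambda$ is the orthogonal sum of its intersections with $W_v$ and $W_v^\perp$. The group $\K_x$ is the product of $(\oo_{E,v}^\times)^j$ and the stabilizer of the vertex lattice $x\Lambda\cap W_v$. The rank $n'<n$ and type $t'$ of this lattice satisfy $t'\leq t$ and $n'-t'\leq n-t$. For $0<t<n$ this gives $t'(n'-t')<t(n-t)$, so $\vol\K_v/\vol\K_x\ll1/q$. The $O(1)$ bound above, applied to $U(W)$, now gives (c).
\end{proof}

\subsection{Proof of Proposition \ref{Equi}}

The terms of Theorem \ref{Arthur} with $M=G$ and $\gamma$ central give the main term. Let $\cc$ be any other stable class that contributes.

The roots of $Q$ are integral at the places outside $S$, and have absolute value at most $\rho_v$ at $v\in S$. So a fixed positive integer $k\leq R^C$ multiplies them all into algebraic integers. The eigenvalues of $\gamma'$ have all their complex absolute values equal to $1$. If $j>0$, then $k\alpha_i$ and $k\alpha_i^{-1}$ are nonzero integers of the imaginary quadratic field $E$, so $|\alpha_i|^{\pm1}\leq k$. It follows that at most $R^C$ stable classes contribute, and that each satisfies
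\begin{equation}\label{badprod}
\prod_{v\text{ bad}}q_v\max(1,|\Delta|_v^{-1})\leq R^C.
\end{equation}

By Landherr's Hasse principle for hermitian forms over the $E_i$ \cite[Ch.~10]{Sch85}, a rational conjugacy class in $\cc$ is determined by its local classes. There are boundedly many local classes at infinity. By \eqref{Phi}, \eqref{volume}, \eqref{badprod} and Lemma \ref{Orbital}(a), the contribution of $\cc$ is therefore at most
\begin{equation}\label{contribution}
R^C\prod_v\mu_v(|\phi_v|)\leq R^C\,\|\phi_S\|_\infty\,D^S\prod_{v\notin S}\mu_v(|\varphi_v|),
\end{equation}
where on the left $|\phi_S|$ has been replaced by $\|\phi_S\|_\infty$ times the indicator function of the product of balls.

For $v\notin S$, put $\beta_v=2$ if $v$ is good and hyperspecial, and $\beta_v=q/|\Delta|_v$ otherwise. By Lemma \ref{Orbital}, $\mu_v(\K_v)\leq\beta_v^C$. We claim that
\begin{equation}\label{localsaving}
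\mu_v(|\varphi_v|)\leq\beta_v^CD_v^{-\delta}.
\end{equation}
Since $D_v\leq\beta_v^C\dim\sigma_v$, we may replace $D_v$ by $\dim\sigma_v$ here.

Suppose that $\gamma\notin Z(F)$. Under any embedding of $E$ in $\overline F_v$, an element $g\in\K_v$ in the support of $\mu_v$ has two distinct eigenvalues $\alpha,\alpha'$, both roots of $Q$. Hence $d(g)\geq|\alpha-\alpha'|_v\geq|\Delta|_v$, and Lemma \ref{Char} gives the claim.

Suppose that $\gamma\in Z(F)$, so that $M\neq G$. Then $\mu_v(\phi)$ is a bounded multiple of $\phi_P(\gamma)$. For $k\in\K_v^0$ and $u\in U_P(F_v)$ we have $d(k^{-1}\gamma uk)\geq\|u-1\|/C$. So $\mu_v\{d(g)\leq\epsilon\}\leq C\epsilon$ for $\epsilon\leq1$. Take $\epsilon$ to be a small negative power of $\dim\sigma_v$, and use Lemma \ref{Char} where $d(g)>\epsilon$. This proves \eqref{localsaving}.

At a good place that is not hyperspecial we also have $\mu_v(|\varphi_v|)\leq C/q$. A weighted geometric mean of this bound and \eqref{localsaving} shows that, after decreasing $\delta$, we have $\mu_v(|\varphi_v|)\leq CD_v^{-\delta}$ at every good place. If $v$ is good and hyperspecial and $\dim\sigma_v=1$, then $\mu_v(|\varphi_v|)\leq1=D_v^{-\delta}$. At every other good place $D_v\geq p/C$, by Lemma \ref{Growth}(a) or the bound on $\vol\K_v$. There $CD_v^{-\delta}\leq D_v^{-\delta/2}$, with a bounded number of exceptions. Using \eqref{badprod} at the bad places, we obtain
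\[
\prod_{v\notin S}\mu_v(|\varphi_v|)\leq R^C(D^S)^{-\delta/2}.
\]
Insert this in \eqref{contribution} and sum over $\cc$. \qed

\section{Contingent proof of the main theorem}

\subsection{The size of a family}

\begin{prop}\label{Count}
There is a constant $c>0$ such that, for every $\chi$ and every level $(\K,\sigma)$ with $\K$ standard,
\[
|\Fam(\xi,\chi,\K,\sigma)|=cD+O(D^{1-\delta}),\qquad D=D(\sigma).
\]
\end{prop}

\begin{proof}
The group $\mathrm{Cl}=Z(\AAA^\infty)/Z(F)Z^0$ is finite. By weak approximation, we can fix two disjoint finite sets of split places outside $\Sigma$, each of which supports a system of representatives for $\mathrm{Cl}$ containing $1$. One of the two sets, say $S$, has $D^S\geq D^{1/2}$. Let $z$ run over its representatives, and put $f^z(g)=\prod_vf_v(z_v^{-1}g_v)$.

If $\pi$ is $\xi$-cohomological and contains $\sigma$, its central character differs from $\chi$ by a character of $\mathrm{Cl}$. Hence
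\[
|\Fam(\xi,\chi,\K,\sigma)|=|\mathrm{Cl}|^{-1}\sum_z\chi(z)^{-1}\Isp(f^z).
\]
Apply Proposition \ref{Equi}, with $R$ bounded. The error is $O(D(D^S)^{-\delta})$. The main term vanishes for $z\neq1$. For $z=1$ it is $c_\xi|Z(F)\cap Z^0|\,D$, because $\chi$ is trivial on $Z(F)$.
\end{proof}

\subsection{Completion of the proof}\label{Contingent}

Let $\mathcal P$ be the set of places $v\notin\Sigma$, prime to $m$, that split completely in $E(\mu_m)$. For these, $G(F_v)=\GL_n(F_v)$ and $q\equiv1\pmod m$. Mertens' theorem for the field $E(\mu_m)$ gives
\begin{equation}\label{mertens}
\sum_{v\in\mathcal P,\ q_v\leq y}q_v^{-1}=\theta\log\log y+O(1).
\end{equation}
Write $h^*(g)=\overline{h(g^{-1})}$. In the rest of this section we assume the following result, which is proved in Sections 5 and 6.

\begin{prop}\label{Local}
Let $v\in\mathcal P$, and let $\sigma_v$ be any irreducible representation of $\K_v=\GL_n(\oo_v)$. There is a function $\phi_v$, which is a finite sum of functions $h*h^*$ with $h\in C_c^\infty(\GL_n(F_v))$, such that:
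\begin{enumerate}[(a)]
\item $\tr\pi_v(\phi_v)\geq\dim\Hom_{\K_v}(\sigma_v,\pi_v)$ for every $\xi$-cohomological cuspidal $\pi$ with $[\QQ(\pi_v):\QQ]\leq A$;
\item $\phi_v(1)\leq(1-q^{-1}+Cq^{-2})\dim\sigma_v$;
\item every $g$ in the support of $\phi_v$ satisfies $|\det g|_v=1$ and $\log\|g\|\leq q^C$.
\end{enumerate}
\end{prop}

Such a function has nonnegative trace on every unitary representation, and $\|\phi_v\|_\infty=\phi_v(1)$.

\begin{prop}\label{Upper}
If $\K$ is standard and $D=D(\sigma)\geq3$, then
\[
|\Fam^{\leq A}(\xi,\chi,\K,\sigma)|\ll D(\log\log D)^{-\theta}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{Count} we may assume that $D$ is large. Let $y$ be a large parameter. From the places $v\in\mathcal P$ with $q_v\leq y$, remove one at which $D_v$ is largest, and let $S$ be the remaining set. Then $D_v\leq D^S$ for every $v\in S$, so $D\leq(D^S)^{|S|+1}$.

Let $\phi=\bigotimes_{v\in S}\phi_v\otimes\bigotimes_{v\notin S}f_v$. By positivity and (a), $|\Fam^{\leq A}|\leq\Isp(\phi)$. By (c), the elements of $Z(F)$ in the support of $\phi$ lie in the finite group $Z(F)\cap Z^0$. So Proposition \ref{Equi} and (b) give
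\[
|\Fam^{\leq A}|\ll D\prod_{v\in S}(1-q_v^{-1}+Cq_v^{-2})\cdot\big(1+R^C(D^S)^{-\delta}\big).
\]
By (c), there is a constant $C_1$ such that $\log R\leq y^{C_1}$ and $\log D^S\geq y^{-C_1}\log D$. Take $y=(\log D)^{1/(3C_1)}$. Then the last factor is at most $2$ for large $D$. By \eqref{mertens}, the product is $\ll(\log y)^{-\theta}\ll(\log\log D)^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $N$ is large and, after conjugating, that $K$ lies in a standard $\K$. Write $\Ind_K^{\K}\tau=\bigoplus_\sigma n_\sigma\sigma$. By Frobenius reciprocity, $\Fam(\xi,\chi,K,\tau)$ is the sum of the multisets $n_\sigma\Fam(\xi,\chi,\K,\sigma)$. Put $\mathcal D=\sum_\sigma n_\sigma D(\sigma)$.

Let $X=N^\epsilon$ with $\epsilon>0$ a small constant, and call $\sigma$ \emph{small} if $D(\sigma)\leq X$. We claim that
\begin{equation}\label{small}
\sum_{\sigma\text{ small}}n_\sigma D(\sigma)\ll N^{-1/2}\mathcal D.
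\end{equation}
If a small $\sigma$ occurs at all, then $\dim\tau\leq X$ and $\vol\K\geq X^{-1}$. In that case
\[
[\K^1:K^1]=N\vol(\K^1)/\dim\tau\gg NX^{-2}.
\]
By Mackey's theorem, the restriction of $\Ind_K^{\K}\tau$ to $\K^1$ is a direct sum of $\K$-conjugates of $\Ind_{K^1}^{\K^1}\tau$. An irreducible $\rho$ occurs in each of these at most $\dim\rho\cdot\dim\tau$ times. By Lemma \ref{Growth}(b), the $\rho$ with $\dim\rho\leq X$ therefore make up a fraction at most $(2X^2)^C/[\K^1:K^1]$ of the dimension. This proves \eqref{small} if $\epsilon$ is small enough.

Now Proposition \ref{Count} and \eqref{small} give $|\Fam|=(c+O(N^{-\delta}))\mathcal D$. Using Proposition \ref{Count} for the small $\sigma$ and Proposition \ref{Upper} for the others, we get $|\Fam^{\leq A}|\ll(\log\log N)^{-\theta}\mathcal D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Iff}]
One direction is Theorem \ref{Main}. For the other, it suffices to bound $[\QQ(\pi):\QQ]$ on all families with the given $\chi$ and with $N(K,\tau)\leq B$.

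In the notation above, $\pi$ lies in some $\Fam(\xi,\chi,\K,\sigma)$, where $\vol\K^1\geq1/B$ and the irreducible constituents of $\sigma|_{\K^1}$ have dimension at most $B$. By Lemma \ref{Growth}(a), outside a finite set of places depending only on $B$, the place $v$ is hyperspecial and $\sigma_v=\omega_v\circ\det$ with $\omega_v^n=\chi|_{Z_v^0}$. These characters have bounded order. At each remaining place there are finitely many possible $\sigma_v$, by Lemma \ref{Growth}(b) and because $Z_v^0\K_v^1$ has finite index in $\K_v$.

So $D(\sigma)$ is bounded, and $\tr\sigma$ takes values in a fixed number field $k$. Enlarge $k$ so that $\xi$ and $\chi^\infty$ are defined over it. Then $\Aut(\CC/k)$ permutes the finite parts of the members of $\Fam(\xi,\chi,\K,\sigma)$. Their number is bounded by Proposition \ref{Count}, so $[\QQ(\pi):\QQ]$ is bounded.
\end{proof}

\section{Representations of $\GL_n(L)$ with small field of rationality}

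In this section and the next, $L=F_v$ with $v\in\mathcal P$, $\oo=\oo_v$ and $\K=\GL_n(\oo)$, so that $\vol\K=1$. Let $B=TU$ be the upper triangular Borel subgroup, $\mathcal I$ the corresponding Iwahori subgroup, and $J$ its pro-$p$ radical. A \emph{tame principal series} is a representation induced from a character of $T(L)$ that is trivial on $T\cap J$. Let $\St=\St_n$ be the Steinberg representation.

We recall two facts from \cite{Zel80}. The discrete series representations with supercuspidal support on $T$ are the unitary twists of $\St$. Every tempered representation is fully induced from a discrete series representation of a Levi subgroup.

\subsection{Reduction to tame principal series}

\begin{lem}\label{Tame}
Let $\pi$ be an irreducible smooth representation of $\GL_n(L)$ with $[\QQ(\pi):\QQ]\leq A$. Then $\pi$ is a subquotient of a tame principal series. In particular $\dim\pi^J\leq n!$, and $\dim\Hom_\K(\sigma,\pi)\leq\dim\sigma$ for every irreducible $\sigma$.
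\end{lem}

\begin{proof}
As in \cite{ST14,Bin16}, we use that a fixed unramified twist of the local Langlands correspondence commutes with $\Aut(\CC)$ \cite[Lemma VII.1.6]{HT01}. Let $r$ be the semisimple Weil group representation attached to $\pi$. For $x$ in the inertia group $I_L$, the characteristic polynomial of $r(x)$ has coefficients in $\QQ(\pi)$. Its roots are thus roots of unity of degree at most $nA$, so the finite group $r(I_L)$ has exponent dividing $m$.

Since $p\nmid m$, the representation $r$ is tamely ramified. Frobenius acts on the cyclic group $r(I_L)$ by the $q$-th power, which is the identity because $q\equiv1\pmod m$. So $r$ has abelian image and is a sum of tame characters. This gives the first assertion. The others hold because $|B(L)\backslash\GL_n(L)/J|=n!$ and a principal series embeds in $C^\infty(\K)$ as a representation of $\K$.
\end{proof}

\subsection{Representations outside the discrete series}

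The next construction is modeled on the truncated matrix coefficients of DeGeorge and Wallach \cite{DW78}.

\begin{prop}\label{NonDiscrete}
There is a finite sum $b$ of functions $h*h^*$ that has the support property (c) of Proposition \ref{Local} and satisfies $b(1)\leq q^{-2}$, with the following property. If $\pi$ is cuspidal and $\xi$-cohomological, $[\QQ(\pi_v):\QQ]\leq A$, and $\pi_v$ is not a twist of $\St$, then $\tr\pi_v(b)\geq1$.
\end{prop}

\begin{proof}
For $1\leq k<n$ put
\[
a_k=\mathrm{diag}(\varpi^{n-k}1_k,\ \varpi^{-k}1_{n-k}),\qquad t_k=\one_{Ja_kJ}/\vol(Ja_kJ).
\]
By the Iwahori factorization, the convolution power $t_k^i$ is $\one_{Ja_k^iJ}/\vol(Ja_k^iJ)$, and $\vol(Ja_k^iJ)=\delta_B(a_k)^{-i}\vol J$. We use this formula also for $i=0$.

Let $\pi_v$ be as in the statement. By Lemma \ref{Tame}, its supercuspidal support is on $T$, and $T\cap J$ acts trivially on the unnormalized Jacquet module $(\pi_v)_U$. By Jacquet's lemma, the map $\pi_v^J\to(\pi_v)_U$ is surjective and carries $t_k$ to $a_k$ \cite[\S\S3.3, 4.1]{Cas95}. If, for every $k$, all eigenvalues of $a_k$ on $(\pi_v)_U$ had absolute value less than $\delta_B(a_k)^{1/2}$, then Casselman's criterion \cite[\S\S4.4, 6.5]{Cas95} would put $\pi_v$ in the discrete series. It would then be a twist of $\St$. So some $t_k$ has an eigenvalue $\lambda$ on $\pi_v^J$ with
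\[
|\lambda|^2\geq\delta_B(a_k).
\]

Let $\mathcal E$ be the set of all pairs $(k,\lambda)$ that arise in this way. If it is empty, take $b=0$. The characteristic polynomial of $t_k$ on $\pi_v^J$ has coefficients in $\QQ(\pi_v)$, so $\lambda$ has degree at most $n!A$. By Lemma \ref{Integral}, multiplying $\lambda$ by a fixed positive integer of size at most $q^C$ gives an algebraic integer whose conjugates are bounded by $q^C$. Counting minimal polynomials gives $|\mathcal E|\leq q^C$.

Let $\ell=q^2|\mathcal E|/\vol J$, an integer of size at most $q^C$. Define
\[
h_{k,\lambda}=\frac1\ell\sum_{i=0}^{\ell-1}\lambda^{-i}t_k^i,\qquad b=\sum_{(k,\lambda)\in\mathcal E}h_{k,\lambda}*h_{k,\lambda}^*.
\]
The operator $\pi_v(h_{k,\lambda})$ fixes any $\lambda$-eigenvector of $t_k$. So for the pair attached to $\pi_v$ its Hilbert--Schmidt norm is at least $1$, and $\tr\pi_v(b)\geq1$. The double cosets $Ja_k^iJ$ are disjoint, so
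\[
\|h_{k,\lambda}\|_2^2=\frac1{\ell^2\vol J}\sum_{i=0}^{\ell-1}|\lambda|^{-2i}\delta_B(a_k)^i\leq\frac1{\ell\vol J}.
\]
Hence $b(1)\leq q^{-2}$. On the support of $b$ we have $|\det g|_v=1$ and $\|g\|\leq q^{2n\ell}$.
\end{proof}

\section{Multiplicities in Steinberg representations}

For a character $\omega$ of $\oo^\times$, let $\St(\omega)$ be the twist of $\St$ by a unitary extension of $\omega$ to $L^\times$. Its restriction to $\{|\det g|_v=1\}$ does not depend on the extension.

\subsection{A bound for all types}

\begin{prop}\label{Steinberg}
For every irreducible representation $\sigma$ of $\K$,
\[
\sum_\omega\dim\Hom_\K(\sigma,\St(\omega))\leq q^{-n(n-1)/2}\dim\sigma.
\]
\end{prop}

\begin{proof}
Let $\widehat\mu^{\mathrm{pl}}$ be the Plancherel measure. It is a positive measure on the tempered spectrum with $\phi(1)=\int\tr\pi(\phi)\,d\widehat\mu^{\mathrm{pl}}(\pi)$ for all test functions $\phi$ \cite{Wal03}. Taking $\phi=\overline{\tr\sigma}$ gives
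\begin{equation}\label{plancherel}
\dim\sigma=\int\dim\Hom_\K(\sigma,\pi)\,d\widehat\mu^{\mathrm{pl}}(\pi).
\end{equation}
Let $\mathcal T_1$ be the set of tempered representations with a nonzero $\mathcal I$-fixed vector, and let $\mathcal T_\omega$ be its twist by a unitary extension of $\omega$. The sets $\mathcal T_\omega$ are pairwise disjoint, as their supercuspidal supports show.

Let $\sigma_0$ be the inflation of the Steinberg representation of $\GL_n(\FF_q)$. It has dimension $q^{n(n-1)/2}$, and $\dim\sigma_0^{\mathcal I}=1$. A tempered $\pi$ containing $\sigma_0$ lies in $\mathcal T_1$, so it is a subquotient of an unramified principal series, which contains $\sigma_0$ exactly once. Applying \eqref{plancherel} to $\sigma_0\otimes(\omega\circ\det)$, we find that
\begin{equation}\label{mass}
\widehat\mu^{\mathrm{pl}}(\mathcal T_\omega)\geq q^{n(n-1)/2}.
\end{equation}

Each $\pi\in\mathcal T_1$ is a full induced representation $\St_{n_1}\nu_1\times\dots\times\St_{n_r}\nu_r$, with unramified characters $\nu_i$. The restriction to $\K$ of this induced representation is the same for all unramified $\nu_i$, unitary or not. Choose the $\nu_i$ so that the corresponding segments join to form the segment of $\St_n$. Then $\St_n$ is a subquotient. Consequently
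\[
\dim\Hom_\K(\sigma,\pi)\geq\dim\Hom_\K(\sigma,\St(\omega))\qquad\text{for all }\pi\in\mathcal T_\omega.
\]
Insert this inequality and \eqref{mass} in \eqref{plancherel}.
\end{proof}

Equality holds for $\sigma=\sigma_0$.

\subsection{Proof of Proposition \ref{Local}}

Let $s_0,\dots,s_{n-1}$ be the simple affine reflections, represented by matrices with unit determinant. Put
\[
h=\frac1{(1+n/q)\vol\mathcal I}\Big(\one_{\mathcal I}-q^{-1}\sum_{i=0}^{n-1}\one_{\mathcal Is_i\mathcal I}\Big),\qquad h_\omega=h\cdot(\omega^{-1}\circ\det).
\]
Each $\one_{\mathcal Is_i\mathcal I}/\vol\mathcal I$ acts by $-1$ on the line $\St^{\mathcal I}$. So $h$ acts on this line as the identity, and $\tr\St(\omega)(h_\omega*h_\omega^*)\geq1$. We have $\vol(\mathcal Is_i\mathcal I)=q\vol\mathcal I$ and
\[
(\vol\mathcal I)^{-1}=\prod_{k=2}^n\frac{q^k-1}{q-1}\leq q^{n(n-1)/2}(1-q^{-1})^{-(n-1)}.
\]
Therefore
\begin{equation}\label{norm}
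\|h_\omega\|_2^2=\frac{1}{(1+n/q)\vol\mathcal I}\leq q^{n(n-1)/2}(1-q^{-1}+Cq^{-2}).
\end{equation}

With $b$ as in Proposition \ref{NonDiscrete}, set
\[
\phi_v=\sum_\omega\dim\Hom_\K(\sigma_v,\St(\omega))\;h_\omega*h_\omega^*\;+\;(\dim\sigma_v)\,b.
\]
The sum is finite by Proposition \ref{Steinberg}. If $\pi_v$ is a twist of $\St$, the first term gives (a). Otherwise the second term gives (a), by Lemma \ref{Tame}. Part (b) follows from \eqref{norm}, Proposition \ref{Steinberg} and the bound $b(1)\leq q^{-2}$. Part (c) holds for both terms. This completes the proofs of Proposition \ref{Local}, Theorem \ref{Main} and Corollary \ref{Iff}. \qed

\section{Other groups and other families}

We end with three questions that are not settled here.

\subsection{The rate}
We do not expect the bound in Theorem \ref{Main} to be the true order of magnitude. The classical case shows what stands in the way of a much better bound for all levels. If $N$ is the product of the primes up to $y$, then newforms make up a proportion $\asymp(\log\log N)^{-2}$ of $S_k(\Gamma_0(N))$, and their local components at all $p\leq y$ are rational. The same primes can therefore give no information about them. We do not know whether most of these newforms have large degree.

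\subsection{Other groups}
The saving $1-1/q$ in Proposition \ref{Local} uses the classification of the discrete series of $\GL_n$. For $\mathrm{Sp}_4$, the unipotent cuspidal representation $\theta_{10}$ of $\mathrm{Sp}_4(\FF_q)$ has rational character for every $q$. As a type, it forces the local component to be a supercuspidal representation with field of rationality $\QQ$. No choice of primes gives a local saving for this type, and the analogue of Theorem \ref{Main} meets the same difficulty as the newforms above.

\subsection{Other weights}
Regularity of $\xi$ makes all spectral terms of the trace formula appear with the same sign. Without it, one would need a separate bound for the nontempered cohomological spectrum, uniform in the level. The weight is held fixed in order to bound the set $\mathcal E$ in Proposition \ref{NonDiscrete}, and our argument says nothing when the level is fixed and the weight grows.

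\end{document}
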